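\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof that the penalized Lebesgue constant\\ of surface spline interpolation is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hangelbroek proved that surface spline interpolation at nodes of slowly varying density has a bounded penalized Lebesgue constant. He showed that each Lagrange function decays almost exponentially, and then summed over the nodes. We give a short proof that needs neither step. The Lebesgue sum is the value of a single spline, and Caccioppoli's inequality shows that a weighted supremum $M$ of this spline satisfies $M\le M/2+C$. The same lemmas give Hangelbroek's convergence rates and his decay estimate.
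\end{abstract}

\section{Introduction}

Fix integers $d\ge1$ and $m>d/2$, and put $\mu=m-d/2>0$. Let $\nabla^k u$ be the array of all $d^k$ partial derivatives of order $k$, and let $\Pi_n$ be the polynomials of degree at most $n$. Write
\[
|u|_{m,X}=\|\nabla^m u\|_{L^2(X)},\qquad |u|_m=|u|_{m,\R^d},\qquad \|u\|_X=\sup_X|u|,
\]
with $\|u\|_\emptyset=0$. Functions in $H^m_{\rm loc}(\R^d)$ are continuous.

Let $\Xi\subset\R^d$ be finite and unisolvent for $\Pi_{m-1}$. A \emph{spline} is a function $u\in H^m_{\rm loc}(\R^d)$ that minimizes $|u|_m$ among all functions with the same values on $\Xi$. By Duchon's theorem \cite{Du1}, any data on $\Xi$ have exactly one spline interpolant. It depends linearly on the data, and it is the usual surface spline interpolant built from $|x|^{2m-d}$ ($d$ odd) or $|x|^{2m-d}\log|x|$ ($d$ even). The \emph{Lagrange function} $\chi_\xi$ is the spline equal to $1$ at $\xi$ and $0$ at the other nodes, and $I_\Xi f=\sum_\xi f(\xi)\chi_\xi$.

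Let $\Omega\subset\R^d$ be bounded and open, let $\Xi\subset\Omega$ be finite with at least two points, and let $\rho:\Omega\to(0,\infty)$. For constants $K,c_0,c_1$ and $0<\eps\le1$, the hypotheses are as follows.

\begin{description}
\item[(H1) Local polynomial reproduction.] For each $y\in\Omega$ there are numbers $a_\xi$, zero when $|\xi-y|>\rho(y)$, such that $\sum_\xi|a_\xi|\le K$ and $\sum_\xi a_\xi p(\xi)=p(y)$ for all $p\in\Pi_{m-1}$. (This implies unisolvence.)
\item[(H2) Slow growth.] $\rho(y)\le c_1\rho(x)\bigl(1+|x-y|/\rho(x)\bigr)^{1-\eps}$ for all $x,y\in\Omega$.
\item[(H3) Weak quasi-uniformity.] $q(\xi):=\dist(\xi,\Xi\setminus\{\xi\})\ge\rho(\xi)/c_0$ for all $\xi\in\Xi$.
\end{description}

Put $\delta(y)=\dist(y,\R^d\setminus\Omega)$ for $y\in\R^d$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and let $r_0>0$ and $\sigma\ge0$. Then
\begin{equation}\label{goal}
\sum_{\xi\in\Xi,\ \delta(\xi)\ge r_0}|\chi_\xi(x)|\left(1+\frac{|x-\xi|}{\rho(x)}\right)^{\sigma}\le C
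\qquad\text{for all }x\in\Omega,
\end{equation}
where $C$ depends only on $\Omega,r_0,\sigma,m,d,K,\eps,c_0,c_1$, and not on $\Xi$ or $\rho$.
\end{theorem}

\paragraph{Previous work.}
This is the main theorem of Hangelbroek \cite[Theorem 5.1]{H}. He assumes $c_1=1$ and reproduction of degree at least $m$. His penalized Lebesgue constant \cite[(2.2)]{H} is the supremum over $x\in\Omega$ of the same sum, taken over the nodes in the support of a function $f$ with $\dist(\operatorname{supp}f,\partial\Omega)=r_0$. Theorem~\ref{main} therefore contains his statement.

His is the only earlier proof that I know. It has four stages:
\begin{enumerate}
\item norming sets, also with one node removed, and a zeros lemma for derivatives of all orders up to $m$;
\item a discrete Gr\"onwall argument for the tail energy of $\chi_\xi$, using coverings of annuli of growing width;
\item a pointwise stretched-exponential bound for $\chi_\xi$;
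\item a summation over the nodes, using two dyadic decompositions and packing estimates.
\end{enumerate}
The decay argument goes back, for these splines, to Matveev \cite{M}. Proving decay and then summing is also the established route for quasi-uniform nodes, both in the work of Hangelbroek, Narcowich and Ward \cite{HNW1,HNW2} and in recent work on related kernels \cite{EVH,LR}.

\paragraph{What is new.}
The contribution is a proof that estimates no individual Lagrange function, uses no covering, and counts no nodes. It rests on an approximate maximum principle: every spline satisfies
\[
|u(y)|\le\tfrac14\|u\|_{B_y}+C\|u\|_{\Xi\cap B_y},\qquad B_y=B\bigl(y,L\rho(y)\bigr),
\]
for a fixed $L$. We apply this to one spline whose value at $x$ dominates the sum \eqref{goal}, divide by a weight, and take the supremum. A companion inequality handles the boundary layer. The argument needs only reproduction of degree $m-1$, and it allows any $c_1$.

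The whole proof is in Sections 2--4. Apart from the variational definition of splines, it uses only the Sobolev and Poincar\'e inequalities on a ball. Section 5, which is not needed for Theorem~\ref{main}, recovers the two other results of \cite{H}.

The tools are classical. Inequality \eqref{sample} is Duchon's zeros estimate \cite{Du2}, proved as in \cite[Section 4.1]{H2}. Lemma~\ref{cacc}(a) is Caccioppoli's inequality, a version of which was used for these splines in \cite{AFM} to compress matrices. The cutoff comparison in Lemma~\ref{cacc}(b) is the one used in \cite{M,H}. Absorbing a weighted supremum is a standard device in Schauder theory \cite[Chapter 6]{GT}, and similar absorption arguments occur in finite element analysis \cite{SW}.

\section{Tools}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the parameters listed in Theorem~\ref{main}.

\paragraph{Orthogonality.} Taking the first variation of $|u|_m^2$ shows that every spline satisfies
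\begin{equation}\label{orth}
\int\nabla^m u\cdot\nabla^m v=0\quad\text{for all compactly supported $v\in H^m(\R^d)$ with $v|_\Xi=0$.}
\end{equation}

\paragraph{Bumps.} If the points of a finite set $X$ are at least $\tau\in(0,1]$ apart, then any function $u$ is interpolated on $X$ by a sum $g$ of disjoint smooth bumps of radius $\tau/3$, and
\begin{equation}\label{bump}
\|g\|_{C^m}\le C\tau^{-m}\|u\|_X .
\end{equation}

\paragraph{Sampling.} Let $u\in H^m_{\rm loc}(\R^d)$ and $y\in\Omega$, and let $B$ be the closed ball of radius $\rho(y)$ about $y$. The Poincar\'e and Sobolev inequalities, rescaled from the unit ball, give $p\in\Pi_{m-1}$ with $\|u-p\|_B\le C\rho(y)^\mu|u|_{m,B}$. By (H1), the quantity $u(y)-\sum a_\xi u(\xi)$ does not change when $u$ is replaced by $u-p$. Hence
\begin{equation}\label{sample}
|u(y)|\le K\|u\|_{\Xi\cap B}+C\rho(y)^\mu|u|_{m,B},\qquad C=C(m,d,K).
\end{equation}

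\begin{lemma}\label{cacc}
Let $V\subset\R^d$ be bounded and open. The following hold for any set of nodes.
\begin{enumerate}
\item[\rm(a)] Let $F\subset V$ be compact. If $u\in H^m_{\rm loc}(\R^d)$ satisfies \eqref{orth}, and $g\in C_c^\infty(\R^d)$ equals $u$ on $\Xi\cap V$, then
\[
\sum_{k\le m}\|\nabla^k u\|_{L^2(F)}\le C(F,V,m)\,\bigl(\|u\|_V+\|g\|_{C^m}\bigr).
\]
\item[\rm(b)] Let $G$ be open, possibly unbounded, with $\partial G\subset V$. If a spline $u$ vanishes on $\Xi\cap(G\cup V)$, then $|u|_{m,G}\le C(G,V,m)\,\|u\|_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof have the dependence shown in the statement.

(a) Fix $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$ and $\eta=1$ on $F$. Put
\[
E_k=\|\eta^k\nabla^k u\|_{L^2(V)},\qquad S_k=\|g\|_{C^m}+E_0+\dots+E_k .
\]
It suffices to show that $S_m\le CS_0$. Take $v=\eta^{2m}(u-g)$ in \eqref{orth}. Since $|\nabla^j(\eta^{2m})|\le C\eta^{2m-j}$ for $j\le m$, the Leibniz rule and Cauchy--Schwarz give $E_m^2\le CE_mS_{m-1}$. Thus $S_m\le CS_{m-1}$. For $0<k<m$, one integration by parts gives
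\[
E_k^2\le C\int_V\eta^{k-1}|\nabla^{k-1}u|\,\bigl(\eta^k|\nabla^k u|+\eta^{k+1}|\nabla^{k+1}u|\bigr)\le CS_{k-1}S_{k+1},
\]
and hence $S_k^2\le CS_{k-1}S_{k+1}$. So $S_{k+1}\le CS_k$ implies $S_k\le CS_{k-1}$, and downward induction gives $S_m\le CS_0$.

(b) Let $F\subset V$ be a compact neighbourhood of $\partial G$. Fix a smooth $\psi$ equal to $0$ on $G$ and to $1$ outside the closed set $G\cup F$. Then $\psi u=u$ on $\Xi$, so $|u|_m^2\le|\psi u|_m^2$. Cancelling the common integral outside $G\cup F$ leaves $|u|_{m,G\cup F}\le|\psi u|_{m,F}$. Now apply the Leibniz rule and part (a) with $g=0$.
\end{proof}

\section{Two maximum principles}

\begin{lemma}[Local]\label{local}
There is $L=L(m,d,K)\ge2$ such that, with $B_y=B(y,L\rho(y))$, every $u\in H^m_{\rm loc}(\R^d)$ satisfying \eqref{orth} obeys
\[
|u(y)|\le\tfrac14\|u\|_{B_y}+C\|u\|_{\Xi\cap B_y}\qquad(y\in\Omega).
\]
If $u$ vanishes on $\Xi\cap B_y$, only {\rm(H1)} is needed.
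\end{lemma}

\begin{proof}
For $L\ge2$, the function $\tilde u(z)=u(y+L\rho(y)z)$ satisfies \eqref{orth} for the rescaled nodes, and
\[
\rho(y)^\mu|u|_{m,B(y,\rho(y))}\le L^{-\mu}|\tilde u|_{m,B(0,1/2)} .
\]
Let $g$ be a sum of bumps interpolating $\tilde u$ at the rescaled nodes in $V=B(0,1)$. By \eqref{sample} and Lemma~\ref{cacc}(a),
\[
|u(y)|\le K\|u\|_{\Xi\cap B_y}+C_*L^{-\mu}\bigl(\|u\|_{B_y}+\|g\|_{C^m}\bigr),\qquad C_*=C_*(m,d,K).
\]
Fix $L$ with $C_*L^{-\mu}\le\frac14$. If $u$ vanishes on $\Xi\cap B_y$, then $g=0$ and we are done.

In general, let $\xi\in\Xi\cap B_y$ and $\theta=\rho(y)/\rho(\xi)$. By (H2), $\theta\le c_1(1+L\theta)^{1-\eps}$, so $\theta\le C$. By (H3), the rescaled nodes in $V$ are then at least $c$ apart. So by \eqref{bump} we may take $\|g\|_{C^m}\le C\|u\|_{\Xi\cap B_y}$.
\end{proof}

Near $\partial\Omega$ the ball $B_y$ may leave $\Omega$, and we use a second inequality. Put
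\[
h=\sup_\Omega\rho,\qquad U_r=\{y\in\Omega:\delta(y)<r\}.
\]

\begin{lemma}[Boundary layer]\label{layer}
Let $N\ge1$ be an integer and suppose $h<r_0/(4N)$. Every spline $u$ that vanishes on $\Xi\cap U_{r_0}$ satisfies
\[
\|u\|_{U_{r_0/2}}\le C_N\,h^{N\mu}\|u\|_{U_{r_0}} ,
\]
where $C_N$ may also depend on $N$.
\end{lemma}

\begin{proof}
Divide $[r_0/2,r_0]$ into $N$ equal intervals, and let $[\alpha,\beta]$ be one of them. Put $G=\{z\in\R^d:\delta(z)<(\alpha+\beta)/2\}$. Then $\partial G\subset U_\beta$, and $G$ contains the closed ball of radius $\rho(y)$ about each $y\in U_\alpha$. By \eqref{sample} and Lemma~\ref{cacc}(b) with $V=U_\beta$,
\[
\|u\|_{U_\alpha}\le Ch^\mu|u|_{m,G}\le C_Nh^\mu\|u\|_{U_\beta}.
\]
The sets $G$ and $V$ do not depend on $\Xi$ or $\rho$, so neither does $C_N$. Chain these $N$ inequalities.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $D=\diam\Omega$. By (H2), $h\le c_1\rho(y)^\eps(\rho(y)+D)^{1-\eps}$ for every $y\in\Omega$. At a node, $\rho\le c_0D$ by (H3). Therefore
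\begin{equation}\label{size}
h\le C,\qquad\text{and then}\qquad \rho\ge c\,h^{1/\eps}\ \text{ on }\Omega.
\end{equation}

\paragraph{The weight.} Fix $x\in\Omega$. For a constant $A\ge1$, put
\[
t(y)=A+|y-x|/\rho(x),\qquad w=t^\sigma .
\]
For $y\in\Omega$, (H2) gives $\rho(y)/\rho(x)\le c_1t(y)^{1-\eps}\le c_1A^{-\eps}t(y)$. Hence $t\le(1+c_1LA^{-\eps})\,t(y)$ on $B_y$. Fix $A$ so large that $(1+c_1LA^{-\eps})^\sigma\le2$. Together with \eqref{size}, this gives
\begin{equation}\label{weight}
\|w\|_{B_y}\le2w(y)\qquad\text{and}\qquad 1\le w(y)\le Ch^{-\sigma/\eps}\qquad(y\in\Omega).
\end{equation}

\paragraph{The spline.} Let
\[
u=\sum_{\xi\in\Xi,\ \delta(\xi)\ge r_0}\sgn\bigl(\chi_\xi(x)\bigr)\,w(\xi)\,\chi_\xi,
\qquad M=\sup_\Omega\frac{|u|}{w}.
\]
Then $|u|\le w$ on $\Xi$, and $u=0$ on $\Xi\cap U_{r_0}$. Also $M<\infty$, because $u$ is continuous on $\R^d$. The sum in \eqref{goal} is at most $u(x)\le A^\sigma M$, so it suffices to show that $M\le C$.

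\paragraph{Absorption.} Fix $N$ with $N\mu>\sigma/\eps$. Suppose first that $h\le h_0$, where $h_0>0$ is a sufficiently small constant. If $\delta(y)\ge r_0/2$, then $B_y\subset\Omega$, so Lemma~\ref{local} and \eqref{weight} give
\[
|u(y)|\le\bigl(\tfrac12M+C\bigr)w(y).
\]
If $y\in U_{r_0/2}$, then Lemma~\ref{layer} and \eqref{weight} give
\begin{equation}\label{edge}
|u(y)|\le Ch^{N\mu}\|u\|_{U_{r_0}}\le Ch^{N\mu-\sigma/\eps}M\le\tfrac12M\,w(y).
\end{equation}
Thus $M\le\frac12M+C$, and $M\le 2C$.

If instead $h>h_0$, then $w\le C$ on $\Omega$ by \eqref{weight}, and the nodes are at least $c$ apart by \eqref{size} and (H3). The bump interpolant $g$ of $u$ on $\Xi$ is supported within distance $1$ of $\Omega$, so $|u|_m\le|g|_m\le C$ by \eqref{bump}. Since $h\le C$, inequality \eqref{sample} gives $M\le\|u\|_\Omega\le C$. \qed

\section{Convergence rates and decay}

\subsection*{Local convergence rates}

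\begin{theorem}\label{rate}
Assume {\rm(H1)--(H3)}, and let $0<s\le2m$. Let $f\in C(\Omega)$ vanish on $U_{r_0}$ and satisfy $\|f\|_\Omega\le1$. Suppose that for every ball $B\subset\Omega$, of radius $r$, there is $p\in\Pi_{2m-1}$ with $\|f-p\|_B\le r^s$. Then
\[
|f(x)-I_\Xi f(x)|\le C\rho(x)^s\qquad(x\in\Omega),
\]
where $C$ depends only on the parameters in Theorem~\ref{main}, with $\sigma=s$.
\end{theorem}

After $f$ is divided by a constant multiple of its norm, both bounds on $f$ hold in the following two cases. For $f\in C^{2m}$ and $s=2m$, use Taylor's theorem. For $f\in B^s_{\infty,\infty}$ and $s<2m$, use Whitney's inequality \cite{DL}, which bounds $\inf_{p\in\Pi_{2m-1}}\|f-p\|_B$ by a constant times the supremum of the $2m$-th differences of $f$ within $B$. So Theorem~\ref{rate} gives the rates of \cite[Corollary 5.2]{H}. There they are deduced using the approximation scheme of DeVore and Ron \cite{DR}, which is not needed here.

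\begin{proof}
Take $w$ and $h_0$ from Section 4, with $\sigma=s$. Put $u=I_\Xi f$, $e=u-f$ and $M=\sup_\Omega|e|/w<\infty$. If $h>h_0$, then $\rho(x)\ge c$ by \eqref{size} and $|e(x)|\le C$ by Theorem~\ref{main}, which is enough.

Let $h\le h_0$. Since $e=u$ on $U_{r_0}$, the computation \eqref{edge} gives $|e|\le\frac12Mw$ on $U_{r_0/2}$. If $\delta(y)\ge r_0/2$, choose $p$ for the ball $B_y\subset\Omega$. As $\Delta^mp=0$, integration by parts shows that $u-p$ satisfies \eqref{orth}. On $B_y$ this function differs from $e$ by at most $C\rho(y)^s$, and $e=0$ on $\Xi$. By Lemma~\ref{local}, \eqref{weight} and (H2),
\[
|e(y)|\le\tfrac14\|e\|_{B_y}+C\rho(y)^s\le\bigl(\tfrac12M+C\rho(x)^s\bigr)w(y).
\]
Thus $M\le\frac12M+C\rho(x)^s$, and $|e(x)|\le A^sM\le C\rho(x)^s$.
\end{proof}

\subsection*{Decay of the Lagrange functions}

\begin{theorem}\label{decay}
Assume only {\rm(H1)} and {\rm(H2)}. Let $\xi\in\Xi$ satisfy $\delta(\xi)\ge r_0$, and put $Q=\max\{1,\rho(\xi)/q(\xi)\}^\mu$. Then, for all $x\in\Omega$,
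\[
|\chi_\xi(x)|\le CQ\left(1+\frac{|x-\xi|}{\rho(\xi)}\right)^{(1-\eps)\mu}
\exp\left[-c\left(\frac{\min\{|x-\xi|,r_0\}}{\rho(\xi)}\right)^{\eps}\right],
\]
where $C$ and $c$ depend only on $m,d,K,\eps,c_1$.
\end{theorem}

This is \cite[Theorem 4.3]{H}. The condition printed there as $\dist(\xi,\partial\Omega)\le r_0$ is read as $\ge r_0$, which is how it is used. Under the hypotheses of \cite{H} we have $Q=(\rho(\xi)/q(\xi))^\mu$. Indeed, reproducing linear functions at $y\ne\xi$ requires a node other than $\xi$ within distance $\rho(y)$ of $y$, and letting $y\to\xi$ gives $q(\xi)\le\rho(\xi)$ when $c_1=1$.

\begin{proof}
Translate and dilate so that $\xi=0$ and $\rho(\xi)=1$, and put $u=\chi_\xi$. Comparison with a single bump of radius $q(\xi)$ gives $|u|_m\le CQ$. By \eqref{sample} and (H2),
\begin{equation}\label{crude}
|u(y)|\le CQ(1+|y|)^{(1-\eps)\mu}\qquad(y\in\Omega).
\end{equation}
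We may therefore assume that $T=\min\{|x|,r_0\}$ exceeds a large constant.

On $B(0,T)\subset\Omega$ we have $L\rho\le r:=CT^{1-\eps}$. Let $V_j=\{y:T/4-jr<|y|<3T/4+jr\}$. For $j\le T/(4r)$, the set $V_j$ lies in $B(0,T)\setminus\{0\}$, so $u$ vanishes at all its nodes. Lemma~\ref{local} then gives $\|u\|_{V_{j-1}}\le\frac14\|u\|_{V_j}$ for $1\le j\le T/(4r)$. With \eqref{crude}, this yields $\|u\|_{V_0}\le CQT^\mu e^{-cT^\eps}$.

Let $G=\{y:|y|>T/2\}$. Lemma~\ref{cacc}(b), rescaled from the case $T=1$, gives
\[
|u|_{m,G}\le CT^{-\mu}\|u\|_{V_0}\le CQe^{-cT^\eps}.
\]
Since $|x|\ge T$ is large, $\rho(x)\le c_1(1+|x|)^{1-\eps}<|x|/2$. So the closed ball of radius $\rho(x)$ about $x$ lies in $G$, and \eqref{sample} gives $|u(x)|\le C(1+|x|)^{(1-\eps)\mu}|u|_{m,G}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} N. Angleitner, M. Faustmann and J. M. Melenk, \emph{$\mathcal H$-inverses for RBF interpolation}, arXiv:2109.05763.

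\bibitem{DL} S. Dekel and D. Leviatan, \emph{Whitney estimates for convex domains with applications to multivariate piecewise polynomial approximation}, Found. Comput. Math. 4 (2004).

\bibitem{DR} R. DeVore and A. Ron, \emph{Approximation using scattered shifts of a multivariate function}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Du1} J. Duchon, \emph{Splines minimizing rotation-invariant semi-norms in Sobolev spaces}, in Constructive Theory of Functions of Several Variables, Lecture Notes in Math. 571, Springer, 1977.

\bibitem{Du2} J. Duchon, \emph{Sur l'erreur d'interpolation des fonctions de plusieurs variables par les $D^m$-splines}, RAIRO Anal. Num\'er. 12 (1978).

\bibitem{EVH} T. Ehring, M.-P. Vogel and B. Haasdonk, \emph{Escaping the native space of Sobolev kernels by interpolation}, arXiv:2512.07262.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

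\bibitem{H} T. Hangelbroek, \emph{The penalized Lebesgue constant for surface spline interpolation}, Proc. Amer. Math. Soc. 140 (2012); arXiv:0911.1815. Numbering refers to the arXiv version.

\bibitem{H2} T. Hangelbroek, \emph{On local RBF approximation}, arXiv:0909.5244.

\bibitem{HNW1} T. Hangelbroek, F. J. Narcowich and J. D. Ward, \emph{Kernel approximation on manifolds I: Bounding the Lebesgue constant}, arXiv:0909.0033.

\bibitem{HNW2} T. Hangelbroek, F. J. Narcowich and J. D. Ward, \emph{Polyharmonic and related kernels on manifolds: Interpolation and approximation}, arXiv:1012.4852.

\bibitem{LR} F. Lot and C. Rieger, \emph{Adaptive RBF-multiscale approximation on bounded domains}, arXiv:2608.03424.

\bibitem{M} O. V. Matveev, \emph{Spline interpolation of functions of several variables and bases in Sobolev spaces}, Trudy Mat. Inst. Steklov. 198 (1992).

\bibitem{SW} A. H. Schatz and L. B. Wahlbin, \emph{Interior maximum norm estimates for finite element methods}, Math. Comp. 31 (1977).

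\end{thebibliography}
\end{document}
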